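\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\res}[1]{\langle #1\rangle}
\DeclareMathOperator{\msb}{top}
\DeclareMathOperator{\sq}{sq}

\title{Repairing Reed-Solomon Codes over Prime Fields\\ without Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Con, Shutty, Tamo and Wootters proved that a Reed-Solomon (RS) code of
dimension three over a prime field $\Fp$, evaluated on a long enough interval,
has an explicit repair scheme in which every surviving node sends three bits.
Their proof rests on Korolev's estimates for short Kloosterman sums. We prove
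this theorem in under a page, using only finite differences and repeated
doubling. The required length drops from
$\exp((\ln p)^{2/3}(\ln\ln p)^{1/3})$ to $8\log_2 p$, which is optimal up to a
constant factor, and the lost symbol can be computed efficiently.

The same authors used the Weil bound to decode full-length RS codes from a
constant number of bits per node. We give an explicit two-bit scheme, with an
elementary proof, that covers the entire range of their three-bit scheme.
\end{abstract}

\section{Introduction}

A distributed storage system keeps one symbol of a codeword at each of its
nodes. When a node is lost, its symbol has to be rebuilt from messages sent by
the others, and the repair problem of Dimakis et al.~\cite{DGWWR} asks how short
these messages can be. We study this problem for the following codes.

\begin{defi}
Let $p$ be an odd prime and let $A\subseteq\Fp$ have size $n>k$. The $[n,k]_p$
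\emph{RS code} on $A$ consists of the vectors $(f(a))_{a\in A}$ with
$f\in\Fp[x]$ and $\deg f<k$. It is \emph{full-length} if $A=\Fp$.
\end{defi}

Node $a$ holds $f(a)$ and sends a message $\tau_a(f(a))\in\{0,1\}^B$. The
functions $\tau_a$ form a \emph{repair scheme} for node $\ell$ if the messages
of the nodes $a\neq\ell$ determine $f(\ell)$. They form a \emph{decoding scheme}
from a set $S$ of nodes if the messages of the nodes in $S$ determine $f$. A
decoding scheme from $S$ therefore repairs every node outside $S$.

\subsection{Repairing Reed-Solomon Codes over Prime Fields}

Con, Shutty, Tamo and Wootters~\cite{CSTW} gave the first explicit schemes over
prime fields in which $B$ is a constant. Their repair theorem is the main
subject of this paper.

\begin{thm}[{\cite[Theorem 3.3]{CSTW}}]\label{thm:cstw}
Let $p$ be a sufficiently large prime and let
\[
2\exp\big((\ln p)^{2/3}(\ln\ln p)^{1/3}\big)\le n\le\sqrt p .
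\]
Then every node of the $[n+1,3]_p$ RS code on $\{0,1,\dots,n\}$ has an explicit
repair scheme with three bits from each of the other nodes.
\end{thm}

Explicitness is the point here, since randomly chosen functions $\tau_a$ are
easily seen to work \cite[Proposition 4.2]{CSTW}. In \cite{CSTW}, node $a$
reports the approximate position of $f(a)/(a-\ell)$ modulo $p$. The analysis
then needs cancellation in very short Kloosterman sums, which is imported from
Korolev~\cite{Kor}.

A second result \cite[Theorem 4.5]{CSTW} is deduced from the Weil bound. It says
that the full-length $[p,k]_p$ code can be decoded from $B\ge3$ bits of any
$p-m$ nodes, whenever $k,m\ge1$ and
\begin{equation}\label{eq:weil-range}
k+m\le\cos\Big(\frac{2\pi}{2^B}+\frac{2\pi}{p}\Big)\sqrt p .
\end{equation}

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|l|c|l|}
\hline
 & Code and range & Bits & Tools\\
\hline
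\cite[Theorem 3.3]{CSTW} & $[n+1,3]_p$, $n$ as in Theorem~\ref{thm:cstw}
 & $3$ & Korolev's bounds\\
Theorem~\ref{thm:repair} & $[n+1,3]_p$, $8\log_2p\le n<p$
 & $3$ & differences, doubling\\
\hline
\cite[Theorem 4.5]{CSTW} & $[p,k]_p$, condition \eqref{eq:weil-range}
 & $B\ge3$ & Weil bound\\
Theorem~\ref{thm:decode} & $[p,k]_p$, $2k^2+k+(k+1)m<p$
 & $2$ & counting zeros\\
\hline
\end{tabular}
\caption{Explicit schemes with a constant number of bits per node. In the last
two rows, $m$ nodes are silent.}
\label{tab}
\end{table}

\subsection{Our Results}

We choose different functions $\tau_a$, for which no character sums are needed.
Table~\ref{tab} gives a comparison. The first result contains
Theorem~\ref{thm:cstw} in full.

\begin{thm*}[informal, see Theorem~\ref{thm:repair}]
For $8\log_2p\le n<p$, any node of the $[n+1,3]_p$ RS code on $\{0,\dots,n\}$
can be repaired if each surviving node $a$ sends the three leading bits of
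$2^{\lfloor a/8\rfloor}f(a)$.
\end{thm*}

The idea is that four consecutive nodes with multiplier $2^j$ approximate $2^j$
times a fixed difference of $f$, and that these approximations for all $j$
determine the difference exactly. The second result concerns full-length codes.

\begin{thm*}[informal, see Theorem~\ref{thm:decode}]
For $k,m\ge1$ with $k+m\le\sqrt{p/2}$, the full-length $[p,k]_p$ RS code can be
decoded from any $p-m$ nodes if node $a$ says which of $f(a)+a^k$ and
$f(a)+a^k+1$ are squares.
\end{thm*}

This contains the case $B=3$ of \eqref{eq:weil-range}. For $B\ge4$, condition
\eqref{eq:weil-range} allows $k+m$ to be larger, by a factor below $\sqrt2$. In
that extra range we prove only that a scheme exists
(Proposition~\ref{prop:exist}), so there the explicit construction
of~\cite{CSTW} is not superseded.

\subsection{Related Work}

\paragraph{Low-bandwidth repair.}
RS codes over extension fields have efficient linear repair schemes
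\cite{GW,TYB}. Over prime fields, Con and Tamo~\cite{CT} introduced messages
that locate a multiple of the stored symbol in an interval. Our first scheme,
like those of \cite{CSTW}, uses messages of this type. Only the multipliers and
the analysis are new.

\paragraph{Leakage-resilient secret sharing.}
A repair scheme for the node $0$ is an attack on Shamir's secret sharing in the
local leakage model of Benhamouda et al.~\cite{BDIR}. Nielsen and
Simkin~\cite{NS} obtained attacks from random leakage functions. For recent
security results at high thresholds, see \cite{Ngu,SW}.

\paragraph{Sources of the techniques.}
Finding $c$ from the leading bits of $c,2c,4c,\dots$ is the standard solution of
the hidden number problem~\cite{BV} with chosen multipliers; see \cite{GLS}.
Lowering the degree by taking differences is classical. Recovery of polynomials
from leading bits on short intervals is studied in~\cite{GRST}.

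Lemma~\ref{lem:squares} is a variant, with exceptional points allowed, of a
theorem of Zannier~\cite{Zan}. He showed by elementary means that a non-square
polynomial taking only square values on $\Fp$ has degree at least about
$\sqrt{2p}$. The auxiliary polynomial in our proof belongs to the methods of
Stepanov~\cite{Ste} and St\"ohr and Voloch~\cite{SV}, and we claim no novelty
for the technique. Recovery of polynomials from their quadratic characters is
studied by Russell and Shparlinski~\cite{RS} and by Kopparty~\cite{Kop}. None of
the results cited in this paper is used in our proofs.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:repair} proves
Theorem~\ref{thm:cstw}, and Section~\ref{sec:decode}, which is independent of
it, treats full-length codes. Section~\ref{sec:summary} lists open problems.

\section{Preliminaries}\label{sec:prelim}

The prime $p$ is always odd, $\log$ is to base $2$, and $[a,b]$ denotes the set
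of integers from $a$ to $b$. We put $L=\lfloor\log p\rfloor$, so that
$p<2^{L+1}$.

\subsection{Leading bits}

For $y\in\Fp$, let $\bar y$ be its representative in $[0,p-1]$, and let $\res y$
be its representative of absolute value less than $p/2$. The \emph{three leading
bits} of $y$ are
\[
\msb(y)=\lfloor 8\bar y/p\rfloor\in[0,7].
\]
If $\msb(y)=\msb(y')$ then $|\bar y-\bar y'|<p/8$. Hence
\begin{equation}\label{eq:close}
\msb(y)=\msb(y')\quad\Longrightarrow\quad|\res{y-y'}|<p/8 .
\end{equation}

\subsection{Derivatives}

In Section~\ref{sec:decode} we use two consequences of the product rule for
polynomials over $\overline{\mathbb F}_p$.
\begin{enumerate}
\item[(D1)] If $h^e$ divides $w$ and $j\le e$, then $h^{e-j}$ divides the $j$th
derivative $w^{(j)}$.
\item[(D2)] If $w$ vanishes to order exactly $e$ at a point and $p\nmid e$, then
$w'$ vanishes there to order exactly $e-1$.
\end{enumerate}

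\section{Repair scheme using differences and doubling}\label{sec:repair}

The first lemma passes from the values of a polynomial to its leading
coefficient.

\begin{lem}\label{lem:diff}
Let $h\in\Fp[x]$ be nonzero, with degree $d\le2$ and leading coefficient $c$. If
$|\res{h(a)}|<p/8$ at four consecutive integers $a$, then $|\res{d!\,c}|<p/4$.
\end{lem}

\begin{proof}
Let $v_0,v_1,v_2,v_3$ be the four integers $\res{h(a)}$, in order. If $d=0$ then
$c\equiv v_0$, and if $d=1$ then $c\equiv v_1-v_0$, so the claim holds in these
cases. If $d=2$, the integers
\[
v_0-2v_1+v_2\qquad\text{and}\qquad v_1-2v_2+v_3
\]
are congruent to $2c$ and have absolute value less than $p/2$. So both are equal
to $\res{2c}$. Adding them gives $2|\res{2c}|=|v_0-v_1-v_2+v_3|<p/2$.
\end{proof}

The second lemma says that a nonzero residue cannot stay small under doubling.

\begin{lem}\label{lem:double}
If $y\in\Fp$ satisfies $|\res{2^jy}|<p/4$ for all $j\in[0,L-1]$, then $y=0$.
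\end{lem}

\begin{proof}
Whenever $|\res w|<p/4$ we have $\res{2w}=2\res w$. Therefore
$2^{L-1}|\res y|=|\res{2^{L-1}y}|<p/4<2^{L-1}$, and the integer $\res y$ is
zero.
\end{proof}

\begin{thm}\label{thm:repair}
Let $8L-1\le n<p$, and consider the $[n+1,3]_p$ RS code on $[0,n]$ with the
three-bit messages
\[
\tau_a(y)=\msb\big(2^{\lfloor a/8\rfloor}\,y\big).
\]
For every $\ell\in[0,n]$, the messages of the nodes $a\ne\ell$ determine $f$,
and in particular $f(\ell)$.
\end{thm}

\begin{proof}
For each $j\in[0,L-1]$, let $I_j$ be one of the intervals $[8j,8j+3]$ and
$[8j+4,8j+7]$ that does not contain $\ell$. All four nodes of $I_j$ use the
multiplier $2^j$.

Suppose that $f\ne g$ produce the same messages on every $I_j$. Let $d\le 2$ be
the degree of $h=f-g$ and let $c\neq0$ be its leading coefficient. By
\eqref{eq:close}, $|\res{2^jh(a)}|<p/8$ for all $a\in I_j$.
Lemma~\ref{lem:diff}, applied to $2^jh$, gives $|\res{2^j\,d!\,c}|<p/4$ for
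every $j\in[0,L-1]$. Lemma~\ref{lem:double} now gives $d!\,c=0$, which is
impossible because $p$ is odd.
\end{proof}

Since $\ln(8\log p)=o((\ln p)^{2/3})$, every $n$ in the range of
Theorem~\ref{thm:cstw} satisfies $8L-1\le n<p$ once $p$ is large. This completes
the proof of Theorem~\ref{thm:cstw}.

\begin{remark}
Only $4L$ nodes are read, so at most $12\log p$ bits are downloaded. Any
three-bit repair scheme needs $3n\ge\log p$, because $f(\ell)$ takes $p$ values.
The length in Theorem~\ref{thm:repair} is thus optimal up to a constant factor.
Unlike the messages in \cite{CSTW}, ours do not depend on $\ell$, and they
reveal all of $f$. Taking $\ell=0$ gives an explicit attack on Shamir's scheme
with threshold three.
\end{remark}

The first open question of \cite{CSTW} asks for an efficient way to compute the
lost symbol. For our scheme the proof can be run as an algorithm.

\begin{prop}\label{prop:alg}
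In Theorem~\ref{thm:repair}, $f$ can be computed from the messages with
$O(\log p)$ arithmetic operations on numbers of $O(\log p)$ bits.
\end{prop}

\begin{proof}
Errors are measured on the circle $\mathbb R/p\mathbb Z$. We first recover an
element $y\in\Fp$ from estimates $s_j$ of $2^jy$, $j\in[0,L-1]$, that have error
at most $p/8$. Put $r_{L-1}=s_{L-1}$, and for $j=L-2,\dots,0$ let $r_j$ be the
solution of $2r=r_{j+1}$ nearest to $s_j$. If $r_{j+1}$ has error $\eta\le p/8$,
then one of the two antipodal solutions has error $\eta/2$. It lies within
$p/8+p/16<p/4$ of $s_j$, so it is the one chosen. Hence $r_0$ has error at most
$p/2^{L+2}<1/2$, and rounding it gives $y$.

Now write $f=f_2x^2+f_1x+f_0$. Replacing each message $\sigma$ from $I_j$ by
$(\sigma+\frac12)p/8$ gives estimates $w_0,\dots,w_3$ of the four values
$2^jf(a)$, with errors $\varepsilon_i\in(-p/16,p/16]$. Both $w_0-2w_1+w_2$ and
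$w_1-2w_2+w_3$ are at distance less than $p/4$ from $2^j\cdot2f_2$. The midpoint
of the shorter arc between them therefore has error
$|\varepsilon_0-\varepsilon_1-\varepsilon_2+\varepsilon_3|/2<p/8$, and we
recover $2f_2$. After subtracting the known values $2^jf_2a^2$, the difference
$w_1-w_0$ estimates $2^jf_1$ within $p/8$, and we recover $f_1$. After also
subtracting $2^jf_1a$, the number $w_0$ estimates $2^jf_0$, and we recover
$f_0$.
\end{proof}

\section{Decoding scheme using squares}\label{sec:decode}

We turn to full-length codes. Zero counts as a square, and we put $\sq(y)=1$ if
$y$ is a square in $\Fp$ and $\sq(y)=0$ otherwise. Note that $\sq(y)=\sq(y')$
implies that $yy'$ is a square. Throughout this section, $k\ge1$ and $m\ge0$
satisfy
\begin{equation}\label{eq:range}
2k^2+k+(k+1)m<p ,
\end{equation}
and $S\subseteq\Fp$ is any set of size $p-m$. In particular $2k<p$.

\begin{lem}\label{lem:squares}
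Let $h\in\Fp[x]$ be monic of degree $2k$. If $h(a)$ is a square for all
$a\in S$, then $h=P^2$ for a monic $P\in\overline{\mathbb F}_p[x]$.
\end{lem}

\begin{proof}
Put $z=x^p-x$ and $u=h^{(p+1)/2}$, and define
\[
R=h^p-\sum_{j=0}^{k}\frac{u^{(j)}z^j}{j!}.
\]
Since $z'=-1$ and $(h^p)'=0$, the derivative telescopes:
\begin{equation}\label{eq:tele}
R'=-\frac{u^{(k+1)}z^k}{k!}.
\end{equation}

We claim that $R=0$. Let $b=\frac{p-1}2-k\ge0$, so that $u=h^{b+k+1}$. By (D1)
we can write $R=h^bW$, where $W$ is a sum of multiples of the polynomials
$h^{k+1-j}z^j$, $j\in[0,k]$. The term $u^{(j)}z^j$ has degree at most
$k(p+1)+j(p-1)\le2kp$, and $\deg h^p=2kp$. Hence
\[
\deg W\le 2kp-2kb=kp+2k^2+k .
\]
On the other hand, $W$ vanishes to order at least $k+1$ at each $a\in S$. If
$h(a)=0$, this holds for each $h^{k+1-j}z^j$, because $z(a)=0$. If $h(a)\neq0$,
Euler's criterion gives $u(a)=h(a)=h(a)^p$, so $R(a)=0$. By \eqref{eq:tele},
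$R'$ vanishes to order at least $k$ at $a$. By (D2), $R$ then vanishes to order
at least $k+1$, and so does $W$. Since $(k+1)(p-m)>kp+2k^2+k$ by
\eqref{eq:range}, we conclude that $W=0$, proving the claim.

Now \eqref{eq:tele} gives $u^{(k+1)}=0$. A root of $h$ of multiplicity $e$ is a
root of $u$ of multiplicity $E=e(p+1)/2$. If $p$ divided none of
$E,E-1,\dots,E-k$, then $k+1$ applications of (D2) would give $u^{(k+1)}\ne0$.
So $E\equiv j\pmod p$ for some $j\in[0,k]$, and $e\equiv2j\pmod p$. Both $e$ and
$2j$ lie in $[0,2k]$, so $e=2j$. Thus every root of $h$ has even multiplicity.
\end{proof}

\begin{thm}\label{thm:decode}
Under \eqref{eq:range}, the two-bit messages
\[
\tau_a(y)=\big(\sq(y+a^k),\ \sq(y+a^k+1)\big)
\]
form a decoding scheme for the full-length $[p,k]_p$ RS code from any $p-m$
nodes.
\end{thm}

\begin{proof}
Suppose that $f$ and $g$ produce the same messages on $S$, and put $F=x^k+f$ and
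$G=x^k+g$. Both $FG$ and $(F+1)(G+1)$ take square values on $S$. By
Lemma~\ref{lem:squares}, $FG=P^2$ and $(F+1)(G+1)=Q^2$ with $P,Q$ monic of
degree $k$. Subtracting,
\[
(Q-P)(Q+P)=F+G+1 .
\]
The polynomials $Q+P$ and $F+G+1$ both have leading term $2x^k$, so $Q-P=1$.
Then $2P=F+G$, and $(F-G)^2=4P^2-4FG=0$. Hence $f=g$.
\end{proof}

\begin{remark}
If $k,m\ge1$ and $k+m\le\sqrt{p/2}$, then $p\ge2k^2+4km+2m^2$, which implies
\eqref{eq:range}. For $B=3$ the right side of \eqref{eq:weil-range} is less than
$\sqrt{p/2}$, so Theorem~\ref{thm:decode} contains that case with one bit to
spare. For $k\le\frac12\sqrt p$ and large $p$, it also tolerates order $p/k$
silent nodes, compared with at most $\sqrt p$ in \eqref{eq:weil-range}.
\end{remark}

The next statement covers \eqref{eq:weil-range} for every $B\ge3$, but it is not
explicit. Its proof, in Appendix~\ref{app}, is a union bound in the manner of
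\cite{NS} and \cite[Proposition 4.2]{CSTW}.

\begin{prop}\label{prop:exist}
If $k,m\ge1$ and $k+m\le\sqrt p$, there are $\gamma_a\in\Fp^*$ such that the
three-bit messages $\tau_a(y)=\msb(\gamma_ay)$ form a decoding scheme for the
full-length $[p,k]_p$ RS code from any $p-m$ nodes.
\end{prop}

\section{Summary and Open Problems}\label{sec:summary}

The three-bit repair theorem of \cite{CSTW} follows from two short facts about
residues modulo $p$, and the resulting scheme is efficient and works down to
logarithmic length. Their three-bit decoding theorem follows from counting the
zeros of one explicit polynomial. Two questions remain.
\begin{enumerate}
\item Is there an explicit decoding scheme with an elementary analysis for
$\sqrt{p/2}<k<\sqrt p$? This would remove the Weil bound from the explicit
construction for $B\ge4$ as well.
\item Our repair scheme differs from the one in \cite{CSTW}. Can their messages,
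which approximate $f(a)/(a-\ell)$, be analyzed without Kloosterman sums?
\end{enumerate}

\appendix
\section{Appendix}\label{app}
\subsection{Proof of Proposition~\ref{prop:exist}}

\begin{proof}
Choose the $\gamma_a\in\Fp^*$ independently and uniformly. By \eqref{eq:close},
the scheme can fail only if there are a nonzero $h$ of degree less than $k$ and
a set $S$ of size $p-m$ such that $|\res{\gamma_ah(a)}|<p/8$ for all $a\in S$.
There are fewer than $p^{k+m}$ pairs $(h,S)$. For a fixed pair, $h$ is nonzero
at more than $p-k-m$ points of $S$. At each such point the inequality holds
with probability $2\lfloor p/8\rfloor/(p-1)\le1/4$. The probability of failure
is therefore less than $p^{k+m}4^{-(p-k-m)}$. This is at most $1$, because
\[
(k+m)(\log p+2)\le2\sqrt p\,(\log\sqrt p+1)\le2p ,
\]
where we used $\sqrt p\ge k+m\ge2$ and the inequality $1+\log t\le t$ for
$t\ge2$.
\end{proof}

\end{document}
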